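\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Partial regularity of steady shear-thinning flows]{Regularity Criteria and Partial Regularity for the 3D Steady Shear-Thinning Flows in the Supercritical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Caffarelli--Kohn--Nirenberg theorem for three-dimensional steady flows of power-law and Carreau fluids with exponent $\frac65<p\le\frac95$. Suitable weak solutions, defined without reference to the pressure, exist for every bounded force. They are H\"older continuous outside a closed set of zero $\frac{9-5p}{3-p}$-dimensional Hausdorff measure. For the Carreau law, the gradient is H\"older continuous outside a closed set of dimension at most $\max\{1,\frac{9-5p}{3-p}\}$. Earlier partial regularity theorems with convection, such as that of Acerbi--Mingione (Arch. Ration. Mech. Anal., 2002), require $p>\frac95$. The present results reach the threshold $\frac65$ of the existence theorem of Frehse--M\'alek--Steinhauer (SIAM J. Math. Anal., 2003).
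\end{abstract}

\maketitle

\section{Introduction}

We study the steady motion of an incompressible shear-thinning fluid in an open set $\Omega\subset\R^3$:
\begin{equation}\label{eq:PNS}
\left\{\begin{aligned}
&-\dv S(Du)+u\cdot\nabla u+\nabla\pi=f,\\
&\quad\dv u=0.
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $Du$ is its symmetric gradient, $\pi$ is the pressure, and
\[
S(A)=S_\mu(A)=(\mu^2+|A|^2)^{\frac{p-2}2}A,\qquad 1<p<2,\quad \mu\ge0 .
\]
The case $\mu=0$ is the power law, and $\mu>0$ is the Carreau law.

The existence theory goes back to Ladyzhenskaya \cite{La} and Lions \cite{Li}. Their monotonicity method works for $p\ge\frac95$, the range in which a solution in $W^{1,p}$ can be used as a test function. Frehse--M\'alek--Steinhauer \cite{FMS1} and R\r{u}\v{z}i\v{c}ka \cite{Ru} lowered the exponent to $\frac32$. Weak solutions were then obtained for all $p>\frac65$ by Lipschitz truncation in \cite{FMS2}; see also \cite{DMS}. Below $\frac65$, the energy no longer controls $u\otimes u$ in $L^1$.

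The regularity theory for large data has stopped at the first of these thresholds. Partial regularity for slow flows is treated by Fuchs--Seregin \cite{FS}. With convection and $p>\frac95$, Acerbi--Mingione \cite{AM} proved that $\nabla u$ is H\"older continuous on an open set of full measure; see also Apushkinskaya--Bildhauer--Fuchs \cite{ABF}. For higher differentiability and integrability we refer to Naumann--Wolf \cite{NW}, Diening--Kaplick\'y \cite{DK} and Berselli--R\r{u}\v{z}i\v{c}ka \cite{BR}. In three dimensions, these works either omit the convective term or assume $p\ge\frac95$. Small forces are treated in \cite{CG}, and plane flows in \cite{KMS}. For $p<\frac95$ and a large force, we know of no result which provides a solution of the Dirichlet problem with even one point of regularity.

For $p<\frac95$ the energy is supercritical, as it is for the steady Navier--Stokes equations in dimensions $n\ge5$. For those equations, partial regularity in the sense of Caffarelli--Kohn--Nirenberg \cite{CKN} was proved by Struwe \cite{St} when $n=5$ and by Dong--Strain \cite{DS} when $n=6$. Li--Wang \cite{LW} obtained six-dimensional criteria which involve one scale and no pressure. Following Wolf \cite{Wo}, they reconstruct the pressure from the velocity by solving Stokes problems on a ball. See \cite{LY} for a recent five-dimensional criterion. These works use the embedding of the energy space into $L^3$, which for \eqref{eq:PNS} fails when $p<\frac32$. This leads to the following question.

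\smallskip
\noindent{\bf ``Does \eqref{eq:PNS} have partially regular solutions for large forces in the whole range $p>\frac65$?''}
\smallskip

We show that it does. From now on
\begin{equation}\label{eq:exponents}
\frac65<p\le\frac95,\qquad a=\frac{p-1}{3-p},\qquad d=\frac{9-5p}{3-p}\in\Big[0,\frac53\Big),\qquad f\in L^\infty(\Omega).
\end{equation}

We first define suitable weak solutions. Let $B$ be a ball and let $w\in W^{1,p}(B)$ be solenoidal. We write $z_B[w]$ for the solution $z\in W^{1,p}(B)$ of
\begin{equation}\label{eq:ext}
-\Delta z+\nabla\pi_z=0,\quad \dv z=0\quad\text{in }B,\qquad z=w\quad\text{on }\partial B .
\end{equation}

\begin{Definition}\label{def:SWS}
A field $u$ is a suitable weak solution of \eqref{eq:PNS} in $\Omega$ if the following conditions hold.

(i) $u\in W^{1,p}_{\loc}(\Omega)$ and $\dv u=0$.

(ii) For every solenoidal $\varphi\in C_c^\infty(\Omega)$,
\[
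\int_\Omega S(Du):D\varphi-(u\otimes u):\nabla\varphi\,dx=\int_\Omega f\cdot\varphi\,dx .
\]

(iii) For every $x_0\in\Omega$ and almost every $r\in(0,\operatorname{dist}(x_0,\partial\Omega))$, with $B=B_r(x_0)$ and $z=z_B[u]$,
\begin{equation}\label{eq:LEI}
\int_BS(Du):D(u-z)\,dx+\int_B(u\cdot\nabla z)\cdot(u-z)\,dx\le\int_Bf\cdot(u-z)\,dx .
\end{equation}
\end{Definition}

Formally, \eqref{eq:LEI} results from testing the equation with $u-z$. Lemma \ref{lem:flux} shows that the second integral converges absolutely for almost every $r$, although $u$ need not belong to $L^3$. Our first result is a criterion at one scale.

\begin{Theorem}\label{thm:eps}
There is $\varepsilon=\varepsilon(p)>0$ with the following property. If $u$ is a suitable weak solution of \eqref{eq:PNS} in $B_r$ and
\begin{equation}\label{eq:small}
r^{-d}\int_{B_r}\big(|\nabla u|^p+r^{-p}|u|^p+\mu^p\big)\,dx+r^{2a+1}\|f\|_{L^\infty(B_r)}\le\varepsilon,
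\end{equation}
then $u$ is H\"older continuous in $B_{r/2}$.
\end{Theorem}

Let $\Sigma_0$ be the set of points of $\Omega$ with no neighborhood in which $u$ is essentially bounded. Let $\Sigma_1$ be the set of points with no neighborhood in which $u$ is of class $C^1$. Both sets are closed in $\Omega$. Put $V(A)=(\mu^2+|A|^2)^{\frac{p-2}4}A$.

\begin{Theorem}\label{thm:partial}
Let $u$ be a suitable weak solution of \eqref{eq:PNS} in $\Omega$.

(i) For every $\mu\ge0$ we have $\cH^d(\Sigma_0)=0$, and
\[
V(Du)\in W^{1,2}_{\loc}(\Omega\setminus\Sigma_0),\qquad u\in W^{1,3p}_{\loc}(\Omega\setminus\Sigma_0)\subset C^{1-1/p}_{\loc}(\Omega\setminus\Sigma_0).
\]

(ii) If $\mu>0$, then $\dim_{\cH}\Sigma_1\le\max\{1,d\}$, and $u\in C^{1,\alpha}_{\loc}(\Omega\setminus\Sigma_1)$ for every $\alpha<1$.
\end{Theorem}

\begin{Theorem}\label{thm:exist}
Let $\Omega$ be bounded, $\mu\ge0$ and $f\in L^\infty(\Omega)$. Then \eqref{eq:PNS} has a suitable weak solution $u\in W^{1,p}_0(\Omega)$. In particular, the Dirichlet problem has a solution with the regularity stated in Theorem \ref{thm:partial}.
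\end{Theorem}

\begin{Remark}\label{rem:classical}
Definition \ref{def:SWS} includes the usual notion whenever the latter makes sense. Let $(u,\pi)$ solve \eqref{eq:PNS} in distributions, with $u\in W^{1,p}_{\loc}\cap L^3_{\loc}$ and $\pi\in L^{3/2}_{\loc}$. Suppose that
\begin{equation}\label{eq:classical}
\int S(Du):Du\,\phi\,dx\le\int\Big[\Big(\frac{|u|^2}2+\pi\Big)u-S(Du)u\Big]\cdot\nabla\phi+f\cdot u\,\phi\,dx
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\Omega)$. Then $u$ is suitable. Moreover, such a solution is H\"older continuous in $B_{r/4}$ if $B_r\subset\Omega$ and
\begin{equation}\label{eq:L3}
r^{3a-3}\int_{B_r}|u|^3dx+r^{a+1}\mu+r^{2a+1}\|f\|_{L^\infty(B_r)}\le\varepsilon'(p).
\end{equation}
This is the counterpart of \cite[Theorem 1.2]{LW}. Both assertions are proved in Section 6.
\end{Remark}

\begin{Remark}
The results concern the interior of $\Omega$. For $p<\frac95$ we do not claim that every weak solution is suitable. For $\mu=0$ we do not claim continuity of $\nabla u$.
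\end{Remark}

As in \cite{Wo,LW}, a Stokes problem on a ball replaces the pressure. The viscous part of the pressure in \cite{LW} comes from the Stokes problem with force $\Delta u$ and zero boundary values. The velocity in that problem is $z_B[u]-u$. We use this velocity for testing, so that no cut-off function is needed. On almost every sphere the trace of $u$ belongs to $W^{1,p}$, and hence $z_B[u]\in W^{1,q}(B)$ for all $q<\frac{3p}2$. The subcritical value $q>\frac95$ is thus available exactly when $p>\frac65$. The main point is to control also the terms of \eqref{eq:LEI} that contain $u$ itself. We do this by choosing the radius with a maximal function.

Several ingredients have precedents. Gaining a dimension on well-chosen spheres is a device used by Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR} and Bella--Sch\"affner \cite{BS}. Albritton--Barker--Prange \cite{ABP} prove $\varepsilon$-regularity for the Navier--Stokes equations by solving a boundary value problem on a well-chosen surface. Lemma \ref{lem:diff} adapts the difference quotient argument of \cite{NW}. In Section 5 we identify the limit stress through the absolutely continuous part of an energy measure, in the spirit of Zhikov \cite{Zh}.

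Section 2 contains the notation and the estimates on good balls. Theorems \ref{thm:eps}, \ref{thm:partial} and \ref{thm:exist} are proved in Sections 3, 4 and 5, respectively. Section 6 is an appendix on Remark \ref{rem:classical}. Unless stated otherwise, $C$ depends only on $p$.

\section{Notations and some technical lemmas}

We write $B_r=B_r(0)$, and $(g)_{x,r}$ for the mean of $g$ over $B_r(x)$. We set $g^h=g(\cdot+h)$ and $\tau_hg=g^h-g$. The equations and Definition \ref{def:SWS} are invariant under translations and under the scaling
\begin{equation}\label{eq:scaling}
u\mapsto r^au(r\,\cdot),\qquad \mu\mapsto r^{a+1}\mu,\qquad f\mapsto r^{2a+1}f(r\,\cdot).
\end{equation}
Note that $d=3-(a+1)p$. With $Y(x,r)=(|\nabla u|^p)_{x,r}^{1/p}$, the following quantities are scale invariant:
\begin{align*}
\lambda(x,r)&=r^{a+1}\big(Y(x,r)+\mu\big)+\big(r^{2a+1}\|f\|_{L^\infty(B_r(x))}\big)^{\frac1{p-1}},\\
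m(x,r)&=r^a|(u)_{x,r}|.
\end{align*}
By Poincar\'e's inequality, for $0<\theta<1$,
\begin{equation}\label{eq:mean}
m(x,\theta r)\le\theta^am(x,r)+C\theta^{-3}r^{a+1}Y(x,r).
\end{equation}

For symmetric matrices $A,A'$ we have $|S(A)|\le|A|^{p-1}$ and $|A|^p\le2S(A):A+\mu^p$, where $S(A):A=|V(A)|^2$. We also have the standard equivalences (see \cite{DE})
\begin{equation}\label{eq:V}
\begin{aligned}
(S(A)-S(A')):(A-A')&\simeq|V(A)-V(A')|^2\\
&\simeq(\mu+|A|+|A'|)^{p-2}|A-A'|^2,
\end{aligned}
\end{equation}
with constants depending only on $p$. Let $A,A'$ be matrix fields on a ball of radius at most one, and let $\eta\ge0$. If $\frac1s\ge\frac12+\frac{2-p}{2t}$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\eta(A-A')\|_{L^s}\le C\|\eta(V(A)-V(A'))\|_{L^2}\,\big\|\mu+|A|+|A'|\big\|_{L^t}^{\frac{2-p}2}.
\end{equation}

We use Korn's inequalities in $L^s$, $1<s<\infty$. First, $\|\nabla\psi\|_{L^s}\le C\|D\psi\|_{L^s}$ for $\psi\in W^{1,s}_0$. Second, on a ball $B$,
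\begin{gather*}
\|\nabla\psi\|_{L^s}\le C(\|D\psi\|_{L^s}+\|\psi\|_{L^1}),\\
\|\nabla\psi-(\nabla\psi)_B\|_{L^s}\le C\|D\psi-(D\psi)_B\|_{L^s}.
\end{gather*}
We also recall from \cite[Section 2.4.3]{EG} that, for $g\in L^1_{\loc}$ and $0\le s<3$,
\begin{equation}\label{eq:density}
\cH^s\Big(\Big\{x:\limsup_{r\to0}r^{-s}\int_{B_r(x)}|g|\,dy>0\Big\}\Big)=0.
\end{equation}

Next we recall the $L^s$ theory of the Stokes system.

\begin{Lemma}[Theorem IV.6.1, \cite{Ga}]\label{lem:stokes}
Let $B$ be a ball and $1<s<\infty$. Let $F\in W^{-1,s}(B)$, and let $g\in W^{1-1/s,s}(\partial B)$ have zero flux. There is a unique pair $(z,\pi)\in W^{1,s}(B)\times L^s(B)$ with $\int_B\pi\,dx=0$ such that
\[
-\Delta z+\nabla\pi=F,\quad\dv z=0\quad\text{in }B,\qquad z=g\quad\text{on }\partial B.
\]
It satisfies
\[
\|z\|_{W^{1,s}}+\|\pi\|_{L^s}\le C(s,B)\big(\|F\|_{W^{-1,s}}+\|g\|_{W^{1-1/s,s}}\big).
\]
\end{Lemma}

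By scaling, the constant is uniform for radii in $[\frac12,1]$. For $g=0$, Wolf's pressure projection is $E_B(F)=\nabla\pi$. If $F$ vanishes on solenoidal test fields, then $z=0$ and $F=E_B(F)$.

We now select good balls. Fix an exponent $q$ and define $\kappa$ by
\[
\frac95<q<\frac{3p}2,\qquad\kappa=\frac53-\frac3q>0 .
\]
In particular $p<q<3$. For $w\in W^{1,p}(B_R)$ and $0<r<R$, let $e_w(r)=\int_{\partial B_r}(|w|^p+|\nabla w|^p)\,dS$ and
\[
K_w(r)^p=e_w(r)+\sup_{0<\delta\le r}\frac1\delta\int_{r-\delta}^re_w(s)\,ds .
\]
For almost every $r$, the trace of $w$ belongs to $W^{1,p}(\partial B_r)$ and has norm at most $Ce_w(r)^{1/p}$. For the remaining radii we put $K_w(r)=\infty$. The Hardy--Littlewood maximal theorem gives
\begin{equation}\label{eq:weak}
\big|\{r\in(0,R):K_w(r)>t\}\big|\le Ct^{-p}\|w\|_{W^{1,p}(B_R)}^p .
\end{equation}
For a vector field $b$ and a solenoidal field $w$, we write
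\[
\cN_B(b,w)=\int_B(b\cdot\nabla z)\cdot(w-z)\,dx,\qquad z=z_B[w].
\]

\begin{Lemma}[The convective term on a good ball]\label{lem:flux}
Let $b,w\in W^{1,p}(B_R)$ with $\dv w=0$. Suppose that $K_b=K_b(r)$ and $K_w=K_w(r)$ are finite. Put $z=z_{B_r}[w]$ and $U_\delta=B_r\setminus B_{r-\delta}$. Then $\|z\|_{W^{1,q}(B_r)}\le CK_w$, and
\begin{equation}\label{eq:flux}
\int_{U_\delta}|b||\nabla z||w-z|\,dx\le C\delta^{\kappa/2}K_bK_w^2,\qquad0<\delta\le r .
\end{equation}
Here $C$ depends on $p$ and $r$, and is uniform for $r\in[\frac12,1]$.
\end{Lemma}

\begin{proof}
Since $p<q<\frac{3p}2$, we have the compact embedding
\begin{equation}\label{eq:embed}
W^{1,p}(\partial B_r)\hookrightarrow W^{1-1/q,q}(\partial B_r).
\end{equation}
Lemma \ref{lem:stokes} then gives the bound for $z$. The components of $\nabla z$ are biharmonic, so
\begin{equation}\label{eq:interior}
|\nabla z(x)|\le C(r-|x|)^{-3/q}\|\nabla z\|_{L^q(B_r)}\le C(r-|x|)^{-3/q}K_w .
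\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\int_{U_\delta}|b|^2|\nabla z|\,dx\le C\delta^\kappa K_b^2K_w,\qquad0<\delta\le r.
\end{equation}

Let $\delta\le r/4$. In $U_{r/2}$, write $b=b_0+b_1$, where $b_0(x)=b(rx/|x|)$ is the radial extension of the trace. Since $W^{1,6/5}(\partial B_r)\subset L^3(\partial B_r)$,
\[
\|b_0\|_{L^3(U_\delta)}\le C\delta^{1/3}K_b .
\]
By the definition of $K_b$, both $\nabla b$ and $\nabla b_0$ have norm at most $C\delta^{1/p}K_b$ in $L^p(U_{2\delta})$. Hence $\|\nabla b_1\|_{L^{6/5}(U_{2\delta})}\le C\delta^{5/6}K_b$. As $b_1$ vanishes on $\partial B_r$, we also have
\[
\|b_1\|_{L^{6/5}(U_{2\delta})}\le C\delta\|\nabla b_1\|_{L^{6/5}(U_{2\delta})}.
\]
Multiply $b_1$ by a cut-off function which equals one on $U_\delta$, vanishes on $B_{r-2\delta}$ and has gradient at most $C/\delta$. Extend the product by zero. Sobolev's inequality $\|\psi\|_{L^2(\R^3)}\le C\|\nabla\psi\|_{L^{6/5}(\R^3)}$ yields
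\[
\|b_1\|_{L^2(U_\delta)}\le C\delta^{5/6}K_b .
\]

On the shell $U_\delta\setminus U_{\delta/2}$, estimate \eqref{eq:interior} and interpolation with $L^q$ give
\[
\|\nabla z\|_{L^\infty}\le C\delta^{-3/q}K_w,\qquad\|\nabla z\|_{L^3}\le C\delta^{1-3/q}K_w .
\]
Therefore
\begin{align*}
\int_{U_\delta\setminus U_{\delta/2}}|b|^2|\nabla z|\,dx
&\le C\big(\delta^{2/3}\delta^{1-3/q}+\delta^{5/3}\delta^{-3/q}\big)K_b^2K_w\\
&\le C\delta^\kappa K_b^2K_w .
\end{align*}
Summing over dyadic shells proves \eqref{eq:claim} for $\delta\le r/4$. On $B_{3r/4}$ we have $|\nabla z|\le CK_w$ and $\|b\|_{L^2}\le CK_b$, which gives the remaining cases.

Now apply \eqref{eq:claim} with $w$ in place of $b$. Since $q>\frac95$, we also have $\int_{B_r}|z|^2|\nabla z|\,dx\le C\|z\|_{W^{1,q}}^3$. Thus
\[
\int_{B_r}|w-z|^2|\nabla z|\,dx\le CK_w^3 .
\]
Together with \eqref{eq:claim} and the Cauchy--Schwarz inequality, this proves \eqref{eq:flux}.
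\end{proof}

\begin{Lemma}[Passage to the limit]\label{lem:limit}
Let $b_k\rightharpoonup b$ and $w_k\rightharpoonup w$ in $W^{1,p}(B_R)$, with $\dv w_k=0$. For almost every $r\in(0,R)$ there is a subsequence, depending on $r$, along which
\[
z_{B_r}[w_k]\to z_{B_r}[w]\ \text{ in }W^{1,q}(B_r),\qquad\cN_{B_r}(b_k,w_k)\to\cN_{B_r}(b,w).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:weak} and Fatou's lemma, the set where $\liminf_k(K_{b_k}+K_{w_k})>t$ has measure $O(t^{-p})$. So for almost every $r$, the numbers $K_b(r)$ and $K_w(r)$ are finite, and $K_{b_k}(r)+K_{w_k}(r)$ is bounded along a subsequence.

Along this subsequence, the traces of $w_k$ are bounded in $W^{1,p}(\partial B_r)$ and converge weakly in $L^p(\partial B_r)$ to the trace of $w$. The first assertion follows from \eqref{eq:embed} and Lemma \ref{lem:stokes}. By interior estimates, the Stokes extensions also converge in $C^1_{\loc}(B_r)$.

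Since $p>\frac65$, we have $b_k\to b$ and $w_k\to w$ in $L^2(B_r)$. Hence the integrals defining $\cN$ converge on $B_{r-\delta}$ for each $\delta>0$. By \eqref{eq:flux}, the integrals over $U_\delta$ are $O(\delta^{\kappa/2})$ uniformly in $k$.
\end{proof}

The last lemma estimates difference quotients.

\begin{Lemma}\label{lem:diff}
Let $(s,t)=(p,p)$ or $(s,t)=(\frac32,3)$. Let $u\in W^{1,t}(B_1)$ and $b\in L^\infty(B_1)$ be solenoidal, and assume that $b=0$ or $u\in L^\infty(B_1)$. Suppose that $-\dv S(Du)+b\cdot\nabla u-f$ vanishes on solenoidal test fields. Let $P$ be a trace-free matrix with symmetric part $\bar P$, and put
\begin{gather*}
w=u-Px,\qquad\Lambda=\mu+\|Du\|_{L^t},\\
N=\|S(Du)-S(\bar P)\|_{L^{s'}}+\|b\cdot\nabla u\|_{W^{-1,s'}}+\|f\|_{L^\infty},
\end{gather*}
with norms taken on $B_1$. If $N<\infty$ and $|h|<\frac18$, then
\begin{equation}\label{eq:diff}
\int_{B_{1/2}}|\tau_hV(Du)|^2dx\le C|h|^2\big(\Lambda^{2-p}N^2+N\|\nabla w\|_{L^s}\big)+CJ(h),
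\end{equation}
where
\[
J(h)=\int_{B_{3/4}}|\tau_hb||\nabla u||\tau_hw|+|b^h||\tau_hw|^2\,dx .
\]
\end{Lemma}

\begin{proof}
The projection $E_{B_1}$ provides a pressure $\pi$ such that $T=S(Du)-S(\bar P)-\pi I$ satisfies $\|T\|_{L^{s'}}\le CN$ and
\[
\int T:\nabla\varphi+(b\cdot\nabla u)\cdot\varphi\,dx=\int f\cdot\varphi\,dx
\]
for all $\varphi\in C_c^\infty(B_1)$. Choose $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Set $\psi=\eta\tau_hw$ and $\varphi=\tau_{-h}(\eta\psi)$. This $\varphi$ is admissible by mollification, because it belongs to $W^{1,s}$ and is bounded when $b\ne0$. Since $\dv w=0$ and $D\tau_hw=\tau_hDu$, we get
\begin{align*}
\int\eta^2\tau_hS(Du):\tau_hDu\,dx={}&-2\int T:\tau_{-h}(\psi\otimes\nabla\eta)\,dx+\int f\cdot\tau_{-h}(\eta\psi)\,dx\\
&-\int\eta^2\tau_h(b\cdot\nabla u)\cdot\tau_hw\,dx .
\end{align*}

We have $\tau_h(b\cdot\nabla u)=\tau_hb\cdot\nabla u+b^h\cdot\nabla\tau_hw$ and
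\[
\int\eta^2(b^h\cdot\nabla\tau_hw)\cdot\tau_hw\,dx=-\int\eta\,(b^h\cdot\nabla\eta)|\tau_hw|^2dx .
\]
So the last integral in the identity is bounded by $CJ(h)$. The other two are bounded by $CN|h|\|\nabla\psi\|_{L^s}$. Both choices of $(s,t)$ are allowed in \eqref{eq:holder}. With Korn's inequality, this gives
\begin{align*}
\|\nabla\psi\|_{L^s}&\le C\|\eta\tau_hDu\|_{L^s}+C|h|\|\nabla w\|_{L^s}\\
&\le C\Lambda^{\frac{2-p}2}\|\eta\tau_hV(Du)\|_{L^2}+C|h|\|\nabla w\|_{L^s}.
\end{align*}
Now \eqref{eq:diff} follows from \eqref{eq:V} and Young's inequality.
\end{proof}

\section{Regularity at one scale: proof of Theorem \ref{thm:eps}}

The theorem follows by iterating a decay estimate.

\begin{Proposition}\label{prop:decay}
There is $C_0=C_0(p)$ with the following property. For every $\theta\in(0,\frac14)$ there is $\varepsilon_1=\varepsilon_1(p,\theta)>0$ such that every suitable weak solution in $B_1$ with $m(0,1)\le1$ and $\lambda(0,1)\le\varepsilon_1$ satisfies
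\[
Y(0,\theta)\le C_0\theta^{-1/p}\lambda(0,1).
\]
\end{Proposition}

\begin{proof}
The constant $C_0$ will be fixed at the end. Suppose that the assertion fails for some $\theta$. Then there are suitable weak solutions $u_k$, with data $\mu_k$ and $f_k$, whose associated quantities satisfy
\[
|(u_k)_{0,1}|\le1,\qquad0<\lambda_k:=\lambda_k(0,1)\to0,\qquad Y_k(0,\theta)>C_0\theta^{-1/p}\lambda_k .
\]
Define
\[
w_k=\frac{u_k-(u_k)_{0,1}}{\lambda_k},\quad b_k=\lambda_k^{2-p}u_k,\quad g_k=\lambda_k^{1-p}f_k,\quad S_k=S_{\mu_k/\lambda_k}.
\]
Then $\|w_k\|_{W^{1,p}(B_1)}\le C$, $\|g_k\|_{L^\infty}\le1$, $\mu_k/\lambda_k\le1$, and $b_k\to0$ in $W^{1,p}(B_1)$. After passing to a subsequence,
\begin{gather*}
w_k\rightharpoonup w\ \text{ in }W^{1,p},\qquad S_k(Dw_k)\rightharpoonup\chi\ \text{ in }L^{p'},\\
g_k\overset{*}{\rightharpoonup}g\ \text{ in }L^\infty,\qquad\mu_k/\lambda_k\to\bar\mu .
\end{gather*}

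{\bf \underline{The limit equation}.} The distribution $-\dv S_k(Dw_k)+\dv(w_k\otimes b_k)-g_k$ vanishes on solenoidal test fields, and $w_k\otimes b_k\to0$ in $L^1$. By density,
\begin{equation}\label{eq:chi}
\int_{B_1}\chi:D\varphi\,dx=\int_{B_1}g\cdot\varphi\,dx
\end{equation}
for all solenoidal $\varphi\in W^{1,p}_0(B_1)$.

{\bf \underline{Strong convergence}.} Choose $\rho\in(\frac34,1)$ such that Lemma \ref{lem:limit} applies on $B=B_\rho$ and \eqref{eq:LEI} holds on $B$ for every $k$. Pass to the corresponding subsequence, and put $z_k=z_B[w_k]$ and $z=z_B[w]$. Dividing \eqref{eq:LEI} by $\lambda_k^p$ gives
\[
\int_BS_k(Dw_k):D(w_k-z_k)\,dx+\cN_B(b_k,w_k)\le\int_Bg_k\cdot(w_k-z_k)\,dx .
\]
Here $z_k\to z$ in $W^{1,p}(B)$ and $\cN_B(b_k,w_k)\to0$. Using \eqref{eq:chi} with $\varphi=w-z$ extended by zero, we find
\begin{align*}
\limsup_k\int_BS_k(Dw_k):Dw_k\,dx&\le\int_B\chi:Dz+g\cdot(w-z)\,dx\\
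&=\int_B\chi:Dw\,dx .
\end{align*}
By dominated convergence, $S_k(Dw)\to S_{\bar\mu}(Dw)$ in $L^{p'}$. It follows that
\[
\int_B\big(S_k(Dw_k)-S_k(Dw)\big):(Dw_k-Dw)\,dx\to0 .
\]
By \eqref{eq:V}, \eqref{eq:holder} with $s=t=p$, and Korn's inequality, $w_k\to w$ in $W^{1,p}(B)$. In particular $\chi=S_{\bar\mu}(Dw)$ in $B$.

{\bf \underline{Decay of the limit}.} After a dilation, apply Lemma \ref{lem:diff} to $w$ on $B$, with $b=0$, $P=0$ and $s=t=p$. It shows that $V(Dw)$, formed with $\bar\mu$, has norm at most $C$ in $W^{1,2}(B_{1/4})\subset L^6(B_{1/4})$. By Korn's inequality, $\|\nabla w\|_{L^{3p}(B_{1/4})}\le C$. Consequently
\[
\lim_k\lambda_k^{-1}Y_k(0,\theta)=(|\nabla w|^p)_{0,\theta}^{1/p}\le C_*\theta^{-1/p},
\]
where $C_*$ depends only on $p$. Taking $C_0=2C_*$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
By \eqref{eq:scaling} we may assume $r=1$. Let $\gamma=\frac{p-1}{2p}$, and fix $\theta\in(0,\frac14)$ with $(C_0\theta^{-1/p}+1)\theta\le\theta^\gamma$. Decrease $\varepsilon_1$ so that $\theta^a+C\theta^{-3}\varepsilon_1\le1$, where $C$ is the constant in \eqref{eq:mean}.

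Suppose that $m(x,\rho)\le1$ and $\lambda(x,\rho)\le\varepsilon_1$. Since $\frac{2a+1}{p-1}\ge a+1$, the rescaled Proposition \ref{prop:decay} and \eqref{eq:mean} give
\begin{gather*}
\lambda(x,\theta\rho)\le(C_0\theta^{-1/p}+1)\theta^{a+1}\lambda(x,\rho)\le\theta^{a+\gamma}\lambda(x,\rho),\\
m(x,\theta\rho)\le1 .
\end{gather*}
If $\varepsilon$ is small, \eqref{eq:small} implies these hypotheses for $\rho=\frac12$ and every $x\in B_{1/2}$. By induction they hold at all radii $\theta^j/2$. Hence $Y(x,\rho)\le C\rho^{\gamma-1}$ for $x\in B_{1/2}$ and $0<\rho\le\frac12$. Morrey's lemma gives $u\in C^\gamma(\overline{B_{1/2}})$.
\end{proof}

\section{Partial regularity: proof of Theorem \ref{thm:partial}}

The proof has four steps. The first two give (i), and the last two give (ii).

\medskip
{\bf Step I: The size of $\Sigma_0$.}
Suppose that $r^{-d}\int_{B_r(x_0)}|\nabla u|^pdx\to0$ as $r\to0$, that is, $r^{a+1}Y(x_0,r)\to0$. Since $a>0$, inequality \eqref{eq:mean} with $\theta=\frac12$ shows that $m(x_0,2^{-j})\to0$. By Poincar\'e's inequality, \eqref{eq:small} holds on $B_{2^{-j}}(x_0)$ for large $j$. Thus $x_0\notin\Sigma_0$ by Theorem \ref{thm:eps}. Now \eqref{eq:density} gives $\cH^d(\Sigma_0)=0$.

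\medskip
{\bf Step II: Differentiability outside $\Sigma_0$.}
Let $G=\Omega\setminus\Sigma_0$. For $\overline{B_r(x_0)}\subset G$, the fields
\begin{equation}\label{eq:tilde}
\tilde u(y)=r^{-1}u(x_0+ry),\qquad b=r^2\tilde u,\qquad\tilde f(y)=rf(x_0+ry)
\end{equation}
satisfy the equation in Lemma \ref{lem:diff}, with the same $\mu$. In this step, norms are taken on compact subsets of $G$, and constants may depend on $u$, on the data and on those subsets.

Assume that $\nabla u\in L^\ell_{\loc}(G)$ for some $\ell\in[p,3]$. This holds for $\ell=p$. Apply Lemma \ref{lem:diff} with $P=0$ and $s=t=p$. The quantity $N$ is finite because $u\otimes u$ is locally bounded. Since $2\ell'\ge\ell$ and $u$ is locally bounded,
\begin{align*}
\int(1+|\nabla u|)|\tau_hu|^2dx&\le C\Big(\int|\tau_hu|^{2\ell'}dx\Big)^{1/\ell'}\\
&\le C\Big(\int|\tau_hu|^{\ell}dx\Big)^{1/\ell'}\le C|h|^{\ell-1}.
\end{align*}
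This bounds $J(h)$, so for small $h$
\begin{equation}\label{eq:nik}
\|\tau_hV(Du)\|_{L^2}\le C|h|^{\frac{\ell-1}2}.
\end{equation}

Put $\sigma=\frac{2\ell}{\ell+2-p}\in(1,\ell]$. By \eqref{eq:holder} with $(s,t)=(\sigma,\ell)$ and Korn's inequality applied to $\tau_hu$, we get $\|\tau_h\nabla u\|_{L^\sigma}\le C|h|^{(\ell-1)/2}$. Hence $\|\tau_h\tau_hu\|_{L^\sigma}\le C|h|^{(\ell+1)/2}$. Let $\ell_1=\ell+\frac{p-1}2$. Using again that $u$ is locally bounded, we obtain
\[
\int|\tau_h\tau_hu|^{\ell_1}dx\le C|h|^{\frac{\sigma(\ell+1)}2},\qquad\frac{\sigma(\ell+1)}2=\ell+\frac{\ell(p-1)}{\ell+2-p}>\ell_1 .
\]
Thus $\|\tau_h\tau_hu\|_{L^{\ell_1}}\le C|h|^{1+\delta}$ for some $\delta>0$. We have the identity
\[
\frac{\tau_{2h}u}{2|h|}-\frac{\tau_hu}{|h|}=\frac{\tau_h\tau_hu}{2|h|}.
\]
It shows that the difference quotients of $u$ in each coordinate direction, with steps $2^{-j}$, form a Cauchy sequence in $L^{\ell_1}_{\loc}$. Therefore $\nabla u\in L^{\ell_1}_{\loc}(G)$.

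After finitely many repetitions we may take $\ell=3$ in \eqref{eq:nik}. Then $V(Du)\in W^{1,2}_{\loc}(G)\subset L^6_{\loc}(G)$, and Korn's inequality gives $u\in W^{1,3p}_{\loc}(G)$. This proves (i).

\medskip
{\bf Step III: Decay of the excess.}
From now on $\mu>0$. Define
\[
\Psi(x,r)=\big(|\nabla u-(\nabla u)_{x,r}|^3\big)_{x,r}^{1/3}.
\]
Suppose that $\overline{B_r(x)}\subset G$, $r\le1$, $\Psi(x,r)\le1$, and that $|u|$, $|f|$ and $|(\nabla u)_{x,r}|$ are at most $M$ on $B_r(x)$. We claim that, for $0<\theta<\frac14$,
\begin{equation}\label{eq:excess}
\Psi(x,\theta r)\le C_1\theta\,\Psi(x,r)+C_1\theta^{-1}\big(\Psi(x,r)^p+r\big).
\end{equation}
In this step, all constants depend only on $p$, $\mu$ and $M$.

Use \eqref{eq:tilde} with center $x$. Put $\Psi=\Psi(x,r)$, $P=(\nabla u)_{x,r}$ and $w=\tilde u-Py$. On $B_1$ we have
\[
\|\nabla w\|_{L^3}\le C\Psi,\qquad\|b\|_{L^\infty}+\|\tilde f\|_{L^\infty}\le Cr,\qquad\|\nabla b\|_{L^3}\le Cr^2 .
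\]
The maps $S$ and $V$ are globally Lipschitz. Thus in Lemma \ref{lem:diff}, with $(s,t)=(\frac32,3)$,
\[
\Lambda\le C,\qquad N\le C(\Psi+r),\qquad J(h)\le C|h|^2(r^2\Psi+r\Psi^2).
\]
That lemma and Sobolev's inequality give
\[
\|V(D\tilde u)-V(\bar P)\|_{L^6(B_{1/2})}\le C(\Psi+r).
\]
By \eqref{eq:V}, for every symmetric matrix $A$,
\begin{equation}\label{eq:inverse}
|A-\bar P|\le C\big(|V(A)-V(\bar P)|+|V(A)-V(\bar P)|^{2/p}\big).
\end{equation}
Since $3p\le6$ and $\Psi+r\le2$, it follows that
\begin{equation}\label{eq:reverse}
\|Dw\|_{L^{3p}(B_{1/2})}\le C(\Psi+r).
\end{equation}

Next we linearize. The tensor $\mathbb A=S'(\bar P)$ is bounded and positive definite on symmetric matrices. The remainder $H_1=S(D\tilde u)-S(\bar P)-\mathbb ADw$ satisfies
\[
|H_1|\le C\min\{|Dw|,|Dw|^2\}\le C|Dw|^p .
\]
Using the Newtonian potential, write $\tilde f-b\cdot\nabla\tilde u=\dv H_2$ in $B_1$, with $\|H_2\|_{L^3(B_1)}\le Cr$. Let $H=(H_1+H_2)\mathbf 1_{B_{1/2}}$. By \eqref{eq:reverse},
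\[
\|H\|_{L^3}\le C(\Psi^p+r).
\]

Let $w_1\in\dot H^1(\R^3)$ solve
\[
-\dv(\mathbb ADw_1)+\nabla\pi_1=\dv H,\qquad\dv w_1=0\qquad\text{in }\R^3 .
\]
The map $H\mapsto\nabla w_1$ is a Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin. Hence $\|\nabla w_1\|_{L^3}\le C\|H\|_{L^3}$. The field $w_2=w-w_1$ solves the corresponding homogeneous system in $B_{1/2}$. The interior estimate for this constant coefficient system gives
\[
\|\nabla^2w_2\|_{L^\infty(B_{1/4})}\le C\|\nabla w_2\|_{L^2(B_{1/2})}\le C(\Psi+\|H\|_{L^3}).
\]
Therefore $\Psi(x,\theta r)\le C\theta(\Psi+\|H\|_{L^3})+C\theta^{-1}\|H\|_{L^3}$, which proves \eqref{eq:excess}.

\medskip
{\bf Step IV: The size of $\Sigma_1$.}
Suppose that $x_0\in G$ and
\begin{equation}\label{eq:goodpoint}
\lim_{r\to0}\Psi(x_0,r)=0,\qquad\limsup_{r\to0}|(\nabla u)_{x_0,r}|<\infty .
\end{equation}
We show that $u\in C^{1,\alpha}$ near $x_0$ for any given $\alpha\in(0,1)$.

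Choose $M$ such that $|u|,|f|\le M$ near $x_0$ and $|(\nabla u)_{x_0,r}|<M-1$ for small $r$. Fix $\beta\in(\alpha,1)$, and set $Z(x,r)=\Psi(x,r)+r^\beta$. Under the hypotheses of Step III, and with $Z=Z(x,r)$,
\begin{gather*}
Z(x,\theta r)\le(C_1\theta+\theta^\beta)Z+C_1\theta^{-1}(Z^p+Z^{1/\beta}),\\
|(\nabla u)_{x,\theta r}-(\nabla u)_{x,r}|\le\theta^{-1}Z .
\end{gather*}
Choose first $\theta$ and then $\varepsilon_2\in(0,1)$ so small that the first bound is at most $\theta^\alpha Z$ whenever $Z\le\varepsilon_2$. We also require $\theta^{-1}\varepsilon_2\le1-\theta^\alpha$.

By \eqref{eq:goodpoint} and continuity in $x$, there is a small $r>0$ such that $Z(x,r)<\varepsilon_2$ and $|(\nabla u)_{x,r}|<M-1$ for all $x$ near $x_0$. By induction,
\[
Z(x,\theta^jr)\le\theta^{j\alpha}\varepsilon_2,\qquad|(\nabla u)_{x,\theta^jr}|\le M\qquad\text{for all }j\ge0 .
\]
Campanato's theorem gives $u\in C^{1,\alpha}$ near $x_0$. Since \eqref{eq:goodpoint} holds at every point outside $\Sigma_1$, we obtain $u\in C^{1,\alpha}_{\loc}(\Omega\setminus\Sigma_1)$.

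Finally, let $\delta\in(0,1)$. By Step II and \eqref{eq:density}, for $\cH^{1+\delta}$-almost every $x_0\in G$ we have
\[
\int_{B_r(x_0)}|\nabla V(Du)|^2dx\le r^{1+\delta}\qquad\text{for all small }r .
\]
At such a point, the Sobolev--Poincar\'e inequality bounds the $L^6$ mean oscillation of $V(Du)$ on $B_r(x_0)$ by $Cr^{\delta/2}$. Hence the means of $V(Du)$ converge at the rate $r^{\delta/2}$. The map $V$ is onto the symmetric matrices, so the limit is $V(A_0)$ for some $A_0$. By \eqref{eq:inverse} with $A_0$ in place of $\bar P$,
\[
(|Du-A_0|^3)_{x_0,r}^{1/3}\le Cr^{\delta/2},
\]
where $C$ may now depend on $x_0$. Korn's inequality gives $\Psi(x_0,r)\le Cr^{\delta/2}$. In particular the means $(\nabla u)_{x_0,r}$ converge, and \eqref{eq:goodpoint} holds.

Thus $\cH^{1+\delta}(\Sigma_1\setminus\Sigma_0)=0$ for every $\delta\in(0,1)$. Together with Step I, this proves (ii). \qed

\section{Existence: proof of Theorem \ref{thm:exist}}

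The good balls of Section 2 also serve to identify the limit stress, so no Lipschitz truncation is needed.

\medskip
{\bf Step I: Approximation.}
Let $X$ be the closure in $H^1_0(\Omega)$ of the solenoidal test fields. For each $k\ge1$ there is $u_k\in X$ such that
\begin{equation}\label{eq:approx}
\int_\Omega\frac1k\nabla u_k:\nabla\varphi+S(Du_k):D\varphi+(u_k\cdot\nabla u_k)\cdot\varphi\,dx=\int_\Omega f\cdot\varphi\,dx
\end{equation}
for all $\varphi\in X$. Indeed, the first two terms define a bounded, continuous and monotone operator from $X$ to $X^*$. The third is completely continuous, since $X$ embeds compactly into $L^4$, and it vanishes when tested with its own argument. The sum is therefore bounded, pseudomonotone and coercive, and such an operator is onto \cite[Chapter 2, Theorem 2.7]{Li}.

Taking $\varphi=u_k$ and using Korn's inequality, we see that $\frac1k\|\nabla u_k\|_{L^2}^2+\|\nabla u_k\|_{L^p}^p$ is bounded.

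Let $B\Subset\Omega$ be a ball and $z_k=z_B[u_k]$. By Lemma \ref{lem:stokes}, $z_k\in H^1(B)$. The field $v_k=u_k-z_k$, extended by zero, belongs to $X$. By \eqref{eq:ext} and $\dv u_k=0$,
\begin{gather*}
\int_B\nabla u_k:\nabla v_k\,dx=\int_B|\nabla v_k|^2dx\ge0,\\
\int_B(u_k\cdot\nabla u_k)\cdot v_k\,dx=\cN_B(u_k,u_k).
\end{gather*}
Testing \eqref{eq:approx} with $v_k$ therefore shows that $u_k$ satisfies \eqref{eq:LEI} on every such ball.

\medskip
{\bf Step II: The limit inequality.}
Along a subsequence, $u_k\rightharpoonup u$ in $W^{1,p}_0(\Omega)$, $u_k\to u$ in $L^2$, and $S(Du_k)\rightharpoonup\chi$ in $L^{p'}$. We may also assume that the nonnegative measures $S(Du_k):Du_k\,dx$ converge weakly-$*$ in $\Omega$ to a measure $\nu$. From \eqref{eq:approx}, condition (ii) of Definition \ref{def:SWS} holds with $\chi$ in place of $S(Du)$.

Fix $x_0\in\Omega$. We use Lemma \ref{lem:limit} and the lower semicontinuity of mass on open sets. For almost every $r<\operatorname{dist}(x_0,\partial\Omega)$, with $B=B_r(x_0)$ and $z=z_B[u]$, they give
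\begin{equation}\label{eq:nu}
\nu(B)+\cN_B(u,u)\le\int_B\chi:Dz+f\cdot(u-z)\,dx .
\end{equation}

Let $\nu_0$ be the density of the absolutely continuous part of $\nu$. For each constant symmetric matrix $A$, pass to the limit in $(S(Du_k)-S(A)):(Du_k-A)\ge0$. Using a countable dense set of matrices and the continuity of $S$, we find that almost everywhere in $\Omega$
\begin{equation}\label{eq:minty}
\nu_0\ge\chi:A+S(A):(Du-A)\qquad\text{for all symmetric }A .
\end{equation}

\medskip
{\bf Step III: Identification of the stress.}
We claim that
\begin{equation}\label{eq:upper}
\nu_0\le\chi:Du\qquad\text{almost everywhere.}
\end{equation}
Let $x_0$ be an $L^p$-Lebesgue point of $u$ and $\nabla u$, and an $L^{p'}$-Lebesgue point of $\chi$, at which $\nu(B_r(x_0))/|B_r|\to\nu_0(x_0)$. Almost every point has these properties. For small $R$, set
\[
b_R(y)=u(x_0+Ry),\qquad w_R(y)=R^{-1}\big(u(x_0+Ry)-(u)_{x_0,R}\big).
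\]
These fields are bounded in $W^{1,p}(B_1)$ as $R\to0$. In the rest of this step, constants may depend on $x_0$, $u$ and $f$, but not on $R$.

By \eqref{eq:weak}, we can choose $\rho\in(\frac12,1)$ such that $K_{b_R}(\rho)+K_{w_R}(\rho)\le C$ and \eqref{eq:nu} holds on $B=B_{\rho R}(x_0)$. Lemma \ref{lem:flux} gives
\begin{gather*}
|\cN_B(u,u)|=R^4|\cN_{B_\rho}(b_R,w_R)|\le CR^4,\\
\int_B|u-z|\,dx\le CR^4,\qquad\int_B|\nabla z|^pdx\le CR^3 .
\end{gather*}
Since $z=u$ on $\partial B$, we have $\int_BDz\,dx=\int_BDu\,dx$. Hence
\begin{align*}
\int_B\chi:Dz\,dx&=\int_B(\chi-\chi(x_0)):Dz\,dx+\chi(x_0):\int_BDu\,dx\\
&=|B|\,\chi(x_0):Du(x_0)+o(R^3).
\end{align*}
Dividing \eqref{eq:nu} by $|B|$ and letting $R\to0$ proves \eqref{eq:upper}.

By \eqref{eq:minty} and \eqref{eq:upper}, at almost every point we have $(\chi-S(A)):(Du-A)\ge0$ for all symmetric $A$. Take $A=Du-tA'$ with $t>0$, divide by $t$, and let $t\to0$. Since $A'$ is an arbitrary symmetric matrix, $\chi=S(Du)$. So $u$ satisfies (i) and (ii) of Definition \ref{def:SWS}.

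Finally, \eqref{eq:minty} with $A=Du(x)$ gives $\nu\ge S(Du):Du\,dx$. Thus \eqref{eq:nu} implies \eqref{eq:LEI}, and $u$ is suitable. \qed

\section{Appendix: the proof of Remark \ref{rem:classical}}

Let $(u,\pi)$ be as in Remark \ref{rem:classical}, and write $S=S(Du)$.

\medskip
{\bf Step I: $u$ is suitable.}
Take the center to be $0$. Almost every $r$ has the following properties: $K_u(r)<\infty$; $r$ is a Lebesgue point of $s\mapsto\int_{\partial B_s}|\pi|^{3/2}dS$; and $r$ is an $L^3$-Lebesgue point of the map $s\mapsto u(s\,\cdot)\in L^3(\partial B_1)$, with value given by the trace. Fix such an $r$, and put $z=z_{B_r}[u]$ and $v=u-z$.

For nonnegative $\phi\in C_c^\infty(B_r)$, test \eqref{eq:PNS} with the smooth field $\phi z$, and subtract the result from \eqref{eq:classical}. Using
\[
\int\phi\,(u\cdot\nabla z)\cdot z\,dx=-\frac12\int|z|^2u\cdot\nabla\phi\,dx,
\]
we obtain
\begin{equation}\label{eq:cut}
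\int\big[S:Dv+(u\cdot\nabla z)\cdot v-f\cdot v\big]\phi\,dx\le\int\Big[\frac{|v|^2}2u+\pi v-Sv\Big]\cdot\nabla\phi\,dx .
\end{equation}
Choose $0\le\phi\le1$ with $\phi=1$ on $B_{r-\delta}$ and $|\nabla\phi|\le2/\delta$, and let $\delta\to0$. By Lemma \ref{lem:flux}, the left side converges to the corresponding integral over $B_r$.

Since $q>\frac95$, traces of $W^{1,q}$ functions belong to $L^3$. Dilations are continuous in $W^{1,q}$, so $z(s\,\cdot)\to u(r\,\cdot)$ in $L^3(\partial B_1)$ as $s\uparrow r$. By the choice of $r$,
\[
\frac1\delta\int_{U_\delta}|v|^3dx\to0,\qquad\frac1\delta\int_{U_\delta}|u|^3+|\pi|^{3/2}dx=O(1).
\]
Since $v$ vanishes on $\partial B_r$, we also have
\[
\frac1\delta\int_{U_\delta}|S||v|\,dx\le C\|S\|_{L^{p'}(U_\delta)}\|\nabla v\|_{L^p(U_\delta)}\to0 .
\]
Hence the right side of \eqref{eq:cut} tends to zero, and \eqref{eq:LEI} follows.

\medskip
{\bf Step II: The criterion \eqref{eq:L3}.}
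We follow the proof of \cite[Lemma 3.1]{LW}. By scaling, let $r=1$. For $\frac12\le\tau<\rho\le\frac34$, define
\[
\nabla\pi_1=-E_{B_\rho}\big(\dv(u\otimes u)\big),\qquad\nabla\pi_2=E_{B_\rho}(\dv S+f).
\]
Then $\pi-\pi_1-\pi_2$ is constant in $B_\rho$, and this constant does not contribute to \eqref{eq:classical}. By Lemma \ref{lem:stokes},
\begin{gather*}
\|\pi_1\|_{L^{3/2}(B_\rho)}\le C\|u\|_{L^3(B_1)}^2,\\
\|\pi_2\|_{L^{p'}(B_\rho)}\le C\big(\|Du\|_{L^p(B_\rho)}^{p-1}+\|f\|_{L^\infty(B_1)}\big).
\end{gather*}
Use in \eqref{eq:classical} a cut-off function between $B_\tau$ and $B_\rho$. Young's inequality gives
\[
\int_{B_\tau}|Du|^pdx\le\frac12\int_{B_\rho}|Du|^pdx+\frac{C\,\Theta}{(\rho-\tau)^p},
\]
where
\[
\Theta=\int_{B_1}|u|^3+|u|^p\,dx+\mu^p+\|f\|_{L^\infty(B_1)}^{p'}.
\]
The iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} and Korn's inequality yield $\int_{B_{1/2}}|\nabla u|^pdx\le C\Theta$. If $\varepsilon'$ is small, then \eqref{eq:small} holds on $B_{1/2}$, and Theorem \ref{thm:eps} completes the proof. \qed

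\end{document}
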